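\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\bA}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sC}{\mathsf C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\norm}[1]{\lVert #1\rVert}
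\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title[Cubic Gibbs measures by freezing imaginary time]{Nonlocal Cubic Gibbs Measures from Bose Gases:\\ A Short Proof by Freezing Imaginary Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of H.~Liang on Bose gases with
renormalized nonlocal three-body interactions on the two- and
three-dimensional torus: at high temperature, the relative free energy and
all reduced density matrices converge to those of a classical cubic Gibbs
measure. A two-point computation in the free gas shows that the interaction
in the Feynman--Kac formula may be evaluated at a single time, and the
resulting expression is an explicit Gaussian average. The Cauchy--Schwarz
inequality controls the error in Hilbert--Schmidt norm at every order. No
entropy inequality or loop expansion is needed. The smallness condition in
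three dimensions is also relaxed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu_0$ be the complex Gaussian free field on a torus. Measures of the
form
\[
 \dd\mu(u)=z^{-1}e^{-D[u]}\dd\mu_0(u),
\]
with $D$ a renormalized nonlinear functional, are basic objects in
constructive field theory \cite{Sim74} and in the probabilistic study of
nonlinear Schr\"odinger equations \cite{Bou97}. They also describe Bose
gases at high temperature. Let $\Gamma_\lambda$ be a grand-canonical Gibbs
state at inverse temperature $\lambda$, and let $Z_\lambda$ and $Z_0$ be the
interacting and free partition functions. To derive $\mu$ from the gas is to
show that, as $\lambda\downarrow0$,
\[
 \frac{Z_\lambda}{Z_0}\to z,
 \qquad
 k!\lambda^k\Gamma_\lambda^{(k)}\to\int\proj{u^{\otimes k}}\dd\mu(u)
 \quad(k\geq1).
\]

The study of these limits goes back to \cite{LNR15}; see also \cite{FKSS17}.
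Two-body interactions in dimensions two and three were treated variationally
in \cite{LNR21} and by functional integrals in \cite{FKSS22}. For local
field theories we refer to \cite{FKSS-local,NZZ25,NYZ26}.

The present paper is concerned with the three-body theorem of Liang
\cite[Theorem~2.1]{Lia26a}. Its proof bounds the free energy from one side
by the Golden--Thompson inequality, and from the other by a trial state and
a Berezin--Lieb inequality for the relative entropy. It then reaches the
density matrices through Pinsker's inequality, \cite[Lemma~11.4]{LNR21}, and
a kernel bound obtained from Ginibre's loop expansion. The sequel
\cite{Lia26b} develops this method for two-body interactions of shrinking
range, again using relative entropy and kernel estimates. We prove the
three-body theorem without any of these tools.

\subsection{Motivation and the single-time formulation}

In the Feynman--Kac formula, an interaction $W$ enters through the weight
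$\exp(-\int_0^1W(w(s))\dd s)$, where $w(s)$ is the particle configuration at
rescaled imaginary time $s$. In the free gas the renormalized density hardly
depends on $s$ (Lemma~\ref{lem:time}). It is therefore natural to replace
the time integral by the value of $W$ at one time. At a fixed time, the free
particles form a Poisson process whose intensity is the squared modulus of a
Gaussian field, and the classical limit becomes a law of large numbers.

The difficulty is to justify the replacement for density matrices, which
involve open paths. Our main observation is that their Hilbert--Schmidt
norms are controlled by a single positive path measure which, on each half
of the time interval, has a square-integrable density with respect to the
free closed-path measure (Lemma~\ref{lem:CS}). All estimates can then be
made in the free gas, and the partition function is the case $k=0$ of the
argument for density matrices.

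Several ingredients have earlier sources. The disappearance of imaginary
time in this limit underlies \cite{FKSS20,FKSS22}. Comparisons between
variances and imaginary-time correlations are classical \cite{DLS78} and are
important in \cite{LNR21}. Cutting the time interval in half is familiar
from reflection positivity. The Poisson description of free bosons goes back
to Macchi \cite{Mac75}; see \cite{ST03}, and \cite{DNR26} for a recent use
with interactions. It is the position-space form of the upper-symbol
representation used in \cite{Lia26a}. From that paper we also take the
coupling of the Gaussian fields, the two-copy formula in
Lemma~\ref{lem:G}, the use of Jensen's inequality over channels, and the
Laplace transform argument in Proposition~\ref{prop:exp}.

All of these steps are proved below. We use without proof only textbook
facts: Wick's formula for Gaussian moments, the min--max principle, the
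basic formulas for Poisson processes, and the Feynman--Kac formula for
bounded potentials, stated in \eqref{eq:FK}.

\subsection{Organization of the paper}

The model and the theorem are stated in Section~\ref{sec:setting}, and the
argument is summarized in Section~\ref{sec:strategy}.
Section~\ref{sec:classical} contains the classical preliminaries.
Section~\ref{sec:quantum} treats the free gas at one time and completes the
construction of $\mu$. Section~\ref{sec:limit} removes the time dependence
and proves the theorem. A lattice sum is evaluated in
Appendix~\ref{app:sum}.

\section{Setting and main results}\label{sec:setting}

We write $y_-=\max\{-y,0\}$, and $Q[F]$ for the integral of $F$ against a
measure $Q$. The Hilbert--Schmidt class is $\gS^2$. Operators are identified
with their kernels, and functions with multiplication operators. Constants
$C_k$ depend only on $k$ and $d$.

\subsection{Many-body framework}

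Let $d\in\{2,3\}$, $\T^d=(\R/2\pi\Z)^d$, $\gH=L^2(\T^d)$ and $h=1-\Delta$.
The functions $e_p(x)=(2\pi)^{-d/2}e^{\mathrm ip\cdot x}$, $p\in\Z^d$, are
eigenfunctions of $h$ with eigenvalues $h_p=1+|p|^2$, and
$\tr h^{-2}<\infty$.

A \emph{configuration} is a point of $\bigsqcup_{n\geq0}(\T^d)^n$. The
bosonic Fock space consists of the symmetric square-integrable functions of
a configuration. On its $n$-particle sector, $\dG(A)=\sum_{i=1}^nA_i$. The
reduced density matrices of a state $\Gamma=\bigoplus_n\Gamma_n$ are
\[
 \Gamma^{(k)}=\sum_{n\geq k}\binom nk\tr_{k+1\to n}\Gamma_n .
\]
We allow $k=0$, for which $\Gamma^{(0)}=1$ and $\gS^2=\mathbb C$.

\subsection{Free Gibbs states}

For $0<\lambda\leq1$, let $Z_0=\tr e^{-\lambda\dG(h)}$ and
$\Gamma_0=Z_0^{-1}e^{-\lambda\dG(h)}$. This state is diagonal in the
occupation-number basis of the modes $e_p$. The occupation numbers $\cN_p$
are independent and geometric, with
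$\mathrm{Prob}(\cN_p\geq m)=e^{-\lambda h_pm}$. Their means are
$n_p=(e^{\lambda h_p}-1)^{-1}$ and their variances are $n_p(1+n_p)$. Set
\[
 \gamma_0=(e^{\lambda h}-1)^{-1},\qquad
 \sC_\lambda=\lambda\gamma_0\leq h^{-1},\qquad
 N_0=\sum_pn_p .
\]
Since $\lambda^2n_p\leq\min\{\lambda/h_p,\,2/h_p^2\}$, dominated convergence
gives
\begin{equation}\label{eq:N0}
 \lambda^2N_0\to0\qquad(\lambda\downarrow0).
\end{equation}

\subsection{Renormalized three-body interaction and Gibbs states}

For a bounded real function $j$ on $\T^d$, the centered density
$\lambda\dG(j)-\lambda\tr(j\gamma_0)$ is multiplication by
\[
 X_j(\xi)=\lambda\sum_{i=1}^nj(\xi_i)-\tr(j\sC_\lambda),
 \qquad \xi\in(\T^d)^n .
\]
Let $(J_\omega)_{\omega\in\Omega}$ be as in Assumption~\ref{ass:J} below,
and write $\tau_rJ_\omega=J_\omega(\cdot-r)$. Following \cite{Lia26a}, the
three-body potential
\[
 v(x-y,x-z)=\int_\Omega\int_{\T^d}
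 J_\omega(x-r)J_\omega(y-r)J_\omega(z-r)\dd r\dd\nu(\omega)
\]
is renormalized by setting
\[
 W=\frac16\int_\Omega\int_{\T^d}X_{\tau_rJ_\omega}^3\dd r\dd\nu(\omega),
 \qquad
 \bH_\lambda=\lambda\dG(h)+W .
\]
Its strength is measured by
\[
 \theta=\frac{(2\pi)^d}{6}\int_\Omega\norm{J_\omega}_{L^\infty}^3\dd\nu(\omega).
\]
The function $W$ is bounded on each sector, and
$W\geq-\theta(\lambda N_0)^3$. Hence $\bH_\lambda$ is self-adjoint,
$Z_\lambda=\tr e^{-\bH_\lambda}$ is finite, and
$\Gamma_\lambda=Z_\lambda^{-1}e^{-\bH_\lambda}$ is a state.

\subsection{Classical Gibbs measures}

Let $(g_p)$ be independent standard complex Gaussian variables. The random
distribution $u=\sum_ph_p^{-1/2}g_pe_p$ has law $\mu_0$. With
$P_K=\mathbf 1_{\{h\leq K\}}$, define
\begin{gather*}
 M_j=\lim_{K\to\infty}
 \big(\langle P_Ku,jP_Ku\rangle-\E\langle P_Ku,jP_Ku\rangle\big),\\
 D=\frac16\int_\Omega\int_{\T^d}M_{\tau_rJ_\omega}^3\dd r\dd\nu(\omega),
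 \qquad z=\E e^{-D},\qquad \dd\mu=z^{-1}e^{-D}\dd\mu_0,\\
 \gamma_\mu^{(k)}=\lim_{K\to\infty}\int\proj{(P_Ku)^{\otimes k}}\dd\mu(u).
\end{gather*}
The first limit is taken in $L^2(\mu_0)$ and the last in $\gS^2$. That these
definitions make sense is part of the theorem.

\subsection{Main results}

\begin{assumption}\label{ass:J}
The space $(\Omega,\nu)$ is $\sigma$-finite, the map
$(\omega,x)\mapsto J_\omega(x)\in[0,\infty)$ is jointly measurable,
$\omega\mapsto\norm{J_\omega}_{L^\infty}$ is measurable, and
$\theta<\infty$. If $d=3$, then $\theta<1/(48\pi^4)$.
\end{assumption}

\begin{theorem}[Quantum-to-classical limit]\label{thm:main}
Let $d\in\{2,3\}$ and let Assumption~\ref{ass:J} hold. Then $D$, $\mu$ and
$\gamma_\mu^{(k)}$ are well defined, and $0<z<\infty$. As
$\lambda\downarrow0$,
\[
 -\log\frac{Z_\lambda}{Z_0}\to-\log z ,
\]
and, for every $k\geq1$,
\[
 k!\lambda^k\Gamma_\lambda^{(k)}\to\gamma_\mu^{(k)}
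 \qquad\text{in }\gS^2(\gH^{\otimes_sk}).
\]
\end{theorem}

\begin{remark}
For $d=3$, the hypothesis in \cite{Lia26a} is $(1+\delta)\theta<1/43200$ for
some $\delta>0$. The other hypotheses are the same. Since $48\pi^4<4676$,
Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{Lia26a}. The constant
$1/(48\pi^4)$ cannot be increased by more than a factor of four; see
Remark~\ref{rem:sharp}. We do not revisit the pointwise kernel bound of
\cite{Lia26a} or the $L^r$ corollary drawn from it.
\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

We first normalize the interaction. Call a Borel function $j$ with
$0\leq j\leq1$ a \emph{channel}. Discard the $\omega$ for which
$\norm{J_\omega}_{L^\infty}$ is zero or infinite, and for $a=(\omega,r)$ put
\[
 j_a=\min\Big\{\frac{\tau_rJ_\omega}{\norm{J_\omega}_{L^\infty}},1\Big\},
 \qquad
 \dd\sigma(a)=\frac16\norm{J_\omega}_{L^\infty}^3\dd r\dd\nu(\omega).
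\]
The minimum changes $j_a$ only on a null set. The measure $\sigma$ has mass
$\theta$, and
\[
 W=\int X_{j_a}^3\dd\sigma(a),\qquad D=\int M_{j_a}^3\dd\sigma(a).
\]

The Feynman--Kac formula writes
$k!\lambda^k(Z_\lambda/Z_0)\Gamma_\lambda^{(k)}$ as a free path integral of
$e^{-U}$, where $U=\int_0^1W(w(s))\dd s$. We make two replacements:
\[
 e^{-U}\ \longrightarrow\ e^{-W(\bz)}\ \longrightarrow\ e^{-D}.
\]
Here $\bz$ is the configuration, at time zero, of the particles that are
traced out. After the first replacement (Proposition~\ref{prop:freeze}), the
path integral is exactly a Gaussian correlation operator, weighted by the
value of $e^{-W}$ at a Poisson configuration. The second replacement
(Proposition~\ref{prop:onetime}) removes the Poisson noise.

In each replacement the mean square error in one channel is governed by
$\lambda^2N_0$. The same stability lemma, fed by the same exponential
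estimate, turns this into $L^2$ convergence of the weights.

\section{Classical model: Gaussian fields and cubic weights}\label{sec:classical}

\subsection{Mass renormalization}

The operator $R_\lambda=(h\sC_\lambda)^{1/2}$ is diagonal in the basis
$(e_p)$, satisfies $0\leq R_\lambda\leq1$, and tends strongly to $1$. The
field
\[
 u_\lambda=R_\lambda u=\sum_p(\lambda n_p)^{1/2}g_pe_p
\]
has covariance $\sC_\lambda$ and is almost surely smooth. For a channel $j$,
the entries $j_{pq}=\langle e_p,je_q\rangle$ satisfy
\begin{equation}\label{eq:jpq}
 |j_{pq}|=|j_{qp}|,\qquad \sum_q|j_{pq}|^2\leq1 .
\end{equation}

\begin{lemma}[Mass renormalization]\label{lem:mass}
For every channel $j$, the limit $M_j$ exists in $L^2$, and
\[
 M_{\lambda,j}:=\langle u_\lambda,ju_\lambda\rangle-\tr(j\sC_\lambda)\to M_j
 \qquad\text{in }L^2\quad(\lambda\downarrow0).
\]
The family $(M_{j_a})_a$ has a jointly measurable version.
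\end{lemma}

\begin{proof}
The variables $\overline{g_p}g_q-\delta_{pq}$ are orthonormal. By
\eqref{eq:jpq} and $2(h_ph_q)^{-1}\leq h_p^{-2}+h_q^{-2}$, we have
$\sum_{p,q}|j_{pq}|^2(h_ph_q)^{-1}\leq\tr h^{-2}$. Therefore the series
\[
 M_j=\sum_{p,q}j_{pq}(h_ph_q)^{-1/2}(\overline{g_p}g_q-\delta_{pq})
\]
converges in $L^2$. The variable $M_{\lambda,j}$ is the same series with
each $h_p^{-1}$ replaced by $\lambda n_p$. Since $\lambda n_p\leq h_p^{-1}$
and $\lambda n_p\to h_p^{-1}$, dominated convergence gives
$M_{\lambda,j}\to M_j$. Finally, the cutoff sums for $j_a$ are jointly
measurable, and they converge in $L^2(\mu_0\otimes\sigma)$ by dominated
convergence in $a$.
\end{proof}

\subsection{Correlation operators}

In the next lemma, $f$ may depend on random variables other than $u$.

\begin{lemma}[Weighted correlations]\label{lem:G}
For $k\geq0$ and $f\in L^2$, the operators
\[
 \cG_{k,K}[f]=\E\big[f\,\proj{(P_Ku)^{\otimes k}}\big]
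\]
converge in $\gS^2$ as $K\to\infty$. The limit $\cG_k[f]$ satisfies
$\norm{\cG_k[f]}_{\gS^2}\leq C_k\norm f_{L^2}$ and
\begin{equation}\label{eq:RGR}
 \E\big[f\,\proj{u_\lambda^{\otimes k}}\big]
 =R_\lambda^{\otimes k}\,\cG_k[f]\,R_\lambda^{\otimes k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(f',u')$ be an independent copy of $(f,u)$. Then
\[
 \norm{\cG_{k,K}[f]}_{\gS^2}^2
 =\E\big[\overline ff'\,|\langle P_Ku,P_Ku'\rangle|^{2k}\big]
 \leq\norm f_{L^2}^2\,\norm{\cG_{2k,K}[1]}_{\gS^2},
\]
by Cauchy--Schwarz and the same identity for $\cG_{2k,K}[1]$. By Wick's
formula, $\cG_{2k,K}[1]=(2k)!\,(P_Kh^{-1})^{\otimes2k}$ on the symmetric
subspace. Its $\gS^2$ norm is at most $(2k)!\,(\tr h^{-2})^k$. The Fourier
matrices of the $\cG_{k,K}[f]$ are increasing truncations of one matrix, so
this uniform bound implies convergence. Identity \eqref{eq:RGR} holds entry
by entry.
\end{proof}

\subsection{Stability of cubic weights}

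By Assumption~\ref{ass:J} we can fix $\alpha>2$ such that
$2\alpha\theta<1/(12\pi^4)$ if $d=3$. If $d=2$, take $\alpha=3$. Set
\[
 \Phi(y)=y^4+\exp(\alpha\theta y_-^3)\geq1 .
\]

\begin{lemma}[Stability]\label{lem:stab}
Let $\rho$ be a measure of mass $\theta$ on a set of indices $a$. Let $Q$ be
a finite measure, and let $(Y_a)$, $(Y_a')$ be jointly measurable families
of real functions on its underlying space. All of $Q,Y,Y'$ may depend on
$\lambda$. Suppose that there is a constant $C$ such that, for $\rho$-a.e.\
$a$,
\[
 \sup_\lambda Q\big[\Phi(Y_a)+\Phi(Y_a')\big]\leq C,
 \qquad
 \lim_{\lambda\downarrow0}Q\big[|Y_a-Y_a'|\big]=0 .
\]
Put $V=\int Y_a^3\dd\rho(a)$ and $V'=\int(Y_a')^3\dd\rho(a)$. Then
$V,V'\in L^1(Q)$, the weights $e^{-V},e^{-V'}$ are bounded in $L^\alpha(Q)$
uniformly in $\lambda$, and
\[
 Q\big[|e^{-V}-e^{-V'}|^2\big]\to0 .
\]
\end{lemma}

\begin{proof}
We may assume $\theta>0$. Integrability follows from $|y|^3\leq\Phi(y)$.
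Jensen's inequality for $\rho/\theta$ gives
$e^{-\alpha V}\leq\theta^{-1}\int\Phi(Y_a)\dd\rho(a)$, and likewise for
$V'$. This is the $L^\alpha$ bound.

Since $|y^3-y'^3|\leq|y-y'|^{1/3}(|y|+|y'|)^{8/3}$, H\"older's inequality
gives
\[
 Q\big[|V-V'|\big]\leq\int
 Q\big[|Y_a-Y_a'|\big]^{1/3}\,Q\big[(|Y_a|+|Y_a'|)^4\big]^{2/3}\dd\rho(a).
\]
The right side tends to zero by dominated convergence. Finally,
\[
 |e^{-V}-e^{-V'}|\leq\min\{1,|V-V'|\}\,(e^{-V}+e^{-V'}).
\]
The first factor tends to zero in every $L^q(Q)$ with $1\leq q<\infty$, and
the second is bounded in $L^\alpha(Q)$. As $\alpha>2$, the product tends to
zero in $L^2(Q)$.
\end{proof}

\section{Quantum model: the free gas at a single time}\label{sec:quantum}

\subsection{Free Gibbs states and Poisson processes}

Given $u$, let $\Pi=\Pi_\lambda$ be a Poisson process on $\T^d$ with
intensity $|u_\lambda|^2/\lambda$. Thus, for a symmetric function $G$ of a
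configuration,
\begin{equation}\label{eq:Poisson}
 \E[G(\Pi)\mid u]=e^{-\norm{u_\lambda}^2/\lambda}
 \sum_{m\geq0}\frac1{m!\lambda^m}\int_{(\T^d)^m}
 G(\bz)\prod_{i=1}^m|u_\lambda(z_i)|^2\dd\bz .
\end{equation}
We take all the $\Pi_\lambda$ on one probability space. For example, project
onto $\T^d$ the points of an independent unit Poisson process on
$\T^d\times\R_+$ that lie below the graph of $|u_\lambda|^2/\lambda$.

\begin{lemma}[Poisson representation]\label{lem:Cox}
Let $k\geq0$, and let $G$ be symmetric with $G(\Pi)\in L^2$. For
$\bx,\by\in(\T^d)^k$,
\begin{multline}\label{eq:Cox}
 \lambda^k\sum_{m\geq0}\frac{(m+k)!}{m!}\int_{(\T^d)^m}
 G(\bz)\,\Gamma_0\big((\bx,\bz),(\by,\bz)\big)\dd\bz\\
 =\E\big[G(\Pi)\,u_\lambda^{\otimes k}(\bx)\,
 \overline{u_\lambda^{\otimes k}(\by)}\big].
\end{multline}
In particular, $\tr(G\Gamma_0)=\E G(\Pi)$.
\end{lemma}

\begin{proof}
The weight $e^{-\norm{u_\lambda}^2/\lambda}=\prod_pe^{-n_p|g_p|^2}$ has mean
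$\prod_p(1+n_p)^{-1}=Z_0^{-1}$. Under the normalized weighted measure,
$u_\lambda$ is Gaussian with covariance
$\lambda\gamma_0(1+\gamma_0)^{-1}=\lambda e^{-\lambda h}$. Wick's formula
therefore gives, for $\xi,\zeta\in(\T^d)^n$,
\[
 \frac1{n!\lambda^n}\E\big[e^{-\norm{u_\lambda}^2/\lambda}
 u_\lambda^{\otimes n}(\xi)\overline{u_\lambda^{\otimes n}(\zeta)}\big]
 =\frac1{Z_0\,n!}\sum_{\pi\in S_n}\prod_{i=1}^n
 e^{-\lambda h}(\xi_i,\zeta_{\pi(i)})
 =\Gamma_0(\xi,\zeta).
\]
Insert this in the left side of \eqref{eq:Cox} and use \eqref{eq:Poisson}.
Fubini's theorem applies because $G(\Pi)\in L^2$ and $u_\lambda(x)$ has
moments of all orders.
\end{proof}

\subsection{Exponential estimates}

Let $\varphi(x)=x-\log(1+x)$ and
\[
 \psi(t)=\sum_{p\in\Z^d}\varphi(t/h_p),\qquad t>-1 .
\]
The sum is finite because $\tr h^{-2}<\infty$. The following is the only
exponential estimate we need. Its proof adapts that of
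\cite[Proposition~6.4]{Lia26a}.

\begin{proposition}[One-channel estimate]\label{prop:exp}
For every channel $j$ and every $t>-1$, we have
$\E e^{-tX_j(\Pi)}\leq e^{\psi(t)}$. Moreover,
\begin{equation}\label{eq:Phi}
 \sup_{\lambda,\,j}\ \E\big[\Phi(X_j(\Pi))^2\big]<\infty ,
\end{equation}
where $j$ ranges over all channels.
\end{proposition}

\begin{proof}
Put $b=1-e^{-\lambda t}$. By convexity, $e^{-\lambda tj}\leq1-bj$. Hence
\eqref{eq:Poisson} gives
\[
 \E\big[e^{-\lambda t\sum_{x\in\Pi}j(x)}\bigm|u\big]
 =e^{\langle u_\lambda,(e^{-\lambda tj}-1)u_\lambda\rangle/\lambda}
 \leq e^{-b\langle u_\lambda,ju_\lambda\rangle/\lambda}.
\]
Since $0\leq\gamma_0^{1/2}j\gamma_0^{1/2}\leq\gamma_0$, the min--max
principle lets us list the eigenvalues of $\gamma_0^{1/2}j\gamma_0^{1/2}$ as
$(\beta_p)$ with $0\leq\beta_p\leq n_p$. Then
$\langle u_\lambda,ju_\lambda\rangle/\lambda$ has the law of
$\sum_p\beta_p|g_p|^2$, and $\tr(j\sC_\lambda)=\lambda\sum_p\beta_p$. Also,
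\[
 1+bn_p=\frac{1-e^{-\lambda(h_p+t)}}{1-e^{-\lambda h_p}}>0 .
\]
It follows that
\[
 \log\E e^{-tX_j(\Pi)}
 \leq\sum_p\big[\lambda t\beta_p-\log(1+b\beta_p)\big]
 \leq\sum_p\big[\lambda tn_p-\log(1+bn_p)\big].
\]
The second inequality holds because each summand is convex in
$\beta_p\in[0,n_p]$, with slope $\lambda t-b\geq0$ at zero. As functions of
$t$, both the last summand and $\varphi(t/h_p)$ have value and derivative
zero at $t=0$. Their second derivatives compare as
\[
 \frac{\lambda^2}{4\sinh^2(\lambda(h_p+t)/2)}\leq\frac1{(h_p+t)^2}.
\]
This proves $\E e^{-tX_j(\Pi)}\leq e^{\psi(t)}$.

The values $t=\pm1/2$ give a uniform bound on $\E X_j(\Pi)^8$. By
Lemma~\ref{lem:sum}, for $t\geq0$ we have $\psi(t)\leq ct^{3/2}+C(c)$, with
any $c>0$ if $d=2$ and any $c>4\pi^2/3$ if $d=3$. Markov's inequality with
$t=(2y/3c)^2$ gives
\[
 \mathrm{Prob}\big(X_j(\Pi)\leq-y\big)
 \leq e^{C(c)}\exp\Big(-\frac{4y^3}{27c^2}\Big),\qquad y\geq0 .
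\]
At $c=4\pi^2/3$ the coefficient $4/(27c^2)$ equals $1/(12\pi^4)$. In both
dimensions we can thus choose $c$ with $4/(27c^2)>2\alpha\theta$. Then
$\E\exp(2\alpha\theta X_j(\Pi)_-^3)$ is uniformly bounded, and
\eqref{eq:Phi} follows.
\end{proof}

\subsection{Convergence of the single-time weight}

\begin{proposition}[Single-time limit]\label{prop:onetime}
We have $D\in L^1$, $e^{-D}\in L^2$, and $e^{-W(\Pi)}\to e^{-D}$ in $L^2$ as
$\lambda\downarrow0$.
\end{proposition}

\begin{proof}
Given $u$, the Poisson sum $X_j(\Pi)$ has mean $M_{\lambda,j}$ and variance
$\lambda\int j^2|u_\lambda|^2$. Hence
\[
 \E|X_j(\Pi)-M_{\lambda,j}|^2\leq\lambda\,\E\norm{u_\lambda}^2=\lambda^2N_0 .
\]
By \eqref{eq:N0} and Lemma~\ref{lem:mass}, $X_j(\Pi)\to M_j$ in $L^2$.
Fatou's lemma along a subsequence extends the bound \eqref{eq:Phi} to $M_j$.
Now apply Lemma~\ref{lem:stab} on the underlying probability space, with
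$\rho=\sigma$, $Y_a=X_{j_a}(\Pi)$ and $Y_a'=M_{j_a}$.
\end{proof}

In particular $0<z<\infty$, and Lemma~\ref{lem:G} shows that
$\gamma_\mu^{(k)}$ exists and equals $z^{-1}\cG_k[e^{-D}]$. This completes
the construction of the classical objects.

\section{Quantum-to-classical convergence of the free energy and density matrices}\label{sec:limit}

\subsection{Path measures}

Let $\B_{x,y}$ be the unnormalized Brownian bridge measure on paths
$[0,1]\to\T^d$ from $x$ to $y$, with transition kernels $e^{-s\lambda h}$.
Its mass is $e^{-\lambda h}(x,y)$. For $\xi,\zeta\in(\T^d)^n$, define a
measure on $n$-tuples $w$ of paths by
\[
 \B_{\xi,\zeta}=\frac1{Z_0\,n!}\sum_{\pi\in S_n}
 \bigotimes_{i=1}^n\B_{\xi_i,\zeta_{\pi(i)}} .
\]
Its mass is $\Gamma_0(\xi,\zeta)$. Since $W$ is symmetric and bounded on
each sector, the Feynman--Kac formula \cite{Gin71} states that
\begin{equation}\label{eq:FK}
 Z_0^{-1}e^{-\bH_\lambda}(\xi,\zeta)=\B_{\xi,\zeta}[e^{-U}],
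 \qquad U=\int_0^1W(w(s))\dd s .
\end{equation}

Fix $k\geq0$. For a function $F$ of the paths and $\bx,\by\in(\T^d)^k$, set
\[
 \cK_k[F](\bx,\by)=\lambda^k\sum_{m\geq0}\frac{(m+k)!}{m!}
 \int_{(\T^d)^m}\B_{(\bx,\bz),(\by,\bz)}[F]\dd\bz .
\]
For fixed $\bx,\by$, this is the integral of $F$ against a finite positive
measure. We regard $\bz$ as a function of $w$: it lists the starting points
of the paths with labels greater than $k$. Taking partial traces in
\eqref{eq:FK}, and combining \eqref{eq:Cox} with \eqref{eq:RGR}, we obtain
two exact identities:
\begin{align}
 \cK_k[e^{-U}]&=\frac{Z_\lambda}{Z_0}\,k!\lambda^k\Gamma_\lambda^{(k)},
 \label{eq:KU}\\
 \cK_k[G(\bz)]&=R_\lambda^{\otimes k}\,\cG_k[G(\Pi)]\,R_\lambda^{\otimes k}.
 \label{eq:KG}
\end{align}
The second holds for symmetric $G$ with $G(\Pi)\in L^2$. In particular, the
nonnegative symmetric kernel $\kappa=\cK_k[1]$ is that of
$k!\,\sC_\lambda^{\otimes k}$ on $\gH^{\otimes_sk}$, and
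$\norm\kappa_{\gS^2}\leq C_k$.

Define a finite positive measure $Q_k$ on paths by
\[
 Q_k[F]=\iint\kappa(\bx,\by)\,\cK_k[F](\bx,\by)\dd\bx\dd\by .
\]
For $k=0$ this is the probability measure
$Q_0=\sum_n\int_{(\T^d)^n}\B_{\xi,\xi}\dd\xi$ of the free gas.

\begin{lemma}[Reduction to the free gas]\label{lem:CS}
The following bounds hold for every $k\geq0$ and every $\lambda$.
\begin{enumerate}
\item[(a)] For every $F\in L^2(Q_k)$,
\[
 \norm{\cK_k[F]}_{\gS^2}^2\leq Q_k[|F|^2].
\]
\item[(b)] For every symmetric $G\geq0$,
\[
 Q_k[G(\bz)]\leq C_k\norm{G(\Pi)}_{L^2}.
\]
\item[(c)] Let $F\geq0$ be invariant under relabeling of the paths. If $F$
depends only on $w|_{[0,1/2]}$, or only on $w|_{[1/2,1]}$, then
\[
 Q_k[F]\leq C_k\,Q_0[F^2]^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), Cauchy--Schwarz gives $|\cK_k[F]|^2\leq\kappa\,\cK_k[|F|^2]$
pointwise, and we integrate in $\bx,\by$. For (b), we have
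$Q_k[G(\bz)]\leq\norm\kappa_{\gS^2}\norm{\cK_k[G(\bz)]}_{\gS^2}$, and we use
\eqref{eq:KG} and Lemma~\ref{lem:G}.

Part (c) is immediate for $k=0$, so let $k\geq1$ and $Q_0[F^2]<\infty$. Let
$S_F$ be the Fock-space operator with kernel $\B_{\xi,\zeta}[F]$. By the
definition of $Q_k$ and the symmetry of $F$,
\[
 Q_k[F]=\tr(S_F\bA),\qquad
 \bA=k!\lambda^k\sum_{i_1<\dots<i_k}\kappa_{i_1\dots i_k}
 \quad\text{on each sector}.
\]
Here traces are integrals of nonnegative kernels, so Tonelli's theorem
justifies the rearrangements below.

Define $T_F$ like $S_F$, but with bridges on the half interval on which $F$
depends, and with $Z_0^{1/2}$ in place of $Z_0$. Then $T_1=\Gamma_0^{1/2}$.
The Markov property at time $1/2$ gives $S_F=T_FT_1$ for the first half
interval and $S_F=T_1T_F$ for the second. In either case,
\[
 Q_k[F]\leq\norm{T_F}_{\gS^2}\,\norm{\bA\Gamma_0^{1/2}}_{\gS^2}.
\]
Cauchy--Schwarz for the bridge measure gives
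$T_F(\xi,\zeta)^2\leq T_{F^2}(\xi,\zeta)\,T_1(\xi,\zeta)$. Integrating,
\[
 \norm{T_F}_{\gS^2}^2\leq\tr(T_{F^2}T_1)=Q_0[F^2].
\]

It remains to bound the second factor. The operator $\bA$ is diagonal in the
occupation-number basis. Writing $\sC_{\lambda,i}$ for $\sC_\lambda$ acting
on the $i$-th variable, we have
\[
 0\leq\bA=k!\lambda^k\sum_{i_1,\dots,i_k\text{ distinct}}
 \sC_{\lambda,i_1}\cdots\sC_{\lambda,i_k}
 \leq k!\big(\lambda\dG(h^{-1})\big)^k
 =k!\Big(\sum_p\frac{\lambda h_p\cN_p}{h_p^2}\Big)^k .
\]
In the state $\Gamma_0$ we have
$\mathrm{Prob}(\lambda h_p\cN_p\geq y)\leq e^{-y}$, so the $2k$-th moment of
$\lambda h_p\cN_p$ is at most $(2k)!$. Minkowski's inequality yields
\[
 \norm{\bA\Gamma_0^{1/2}}_{\gS^2}^2=\tr(\bA^2\Gamma_0)
 \leq(k!)^2(2k)!\,(\tr h^{-2})^{2k}.\qedhere
\]
\end{proof}

\subsection{Freezing imaginary time}

\begin{lemma}[Time increments of the density]\label{lem:time}
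Under $Q_0$, each configuration $w(s)$ has the law of $\Pi$, up to
relabeling. For every channel $j$ and all $s,t\in[0,1]$,
\[
 Q_0\big[|X_j(w(s))-X_j(w(t))|^2\big]\leq2\lambda^2N_0 .
\]
\end{lemma}

\begin{proof}
The Markov property and cyclicity of the trace give
$Q_0[G(w(s))]=\tr(G\Gamma_0)=\E G(\Pi)$ for bounded symmetric $G$. In the
same way, with $\tau=|t-s|$,
\[
 Q_0\big[X_j(w(s))X_j(w(t))\big]
 =\tr\big(X_j\Gamma_0^\tau X_j\Gamma_0^{1-\tau}\big)=:I(\tau).
\]
We compute $I(\tau)$ in the occupation-number basis. The diagonal entries of
$X_j$ are $\lambda\sum_pj_{pp}(\cN_p-n_p)$. The only other nonzero entries
move one particle from a mode $p$ to a mode $q\neq p$. Such an entry has
squared modulus $\lambda^2|j_{pq}|^2\cN_p(\cN_q+1)$, and the move multiplies
the eigenvalue of $\Gamma_0$ by $e^{\lambda(h_p-h_q)}$. Since the $\cN_p$
are independent, with mean $n_p$ and variance $n_p(1+n_p)$,
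\[
 I(\tau)=\lambda^2\sum_{p,q}|j_{pq}|^2\,n_p(1+n_q)\,
 e^{\tau\lambda(h_p-h_q)} .
\]
Now $1+n_q=e^{\lambda h_q}n_q$, so
$(1+n_q)e^{\tau\lambda(h_p-h_q)}\geq n_q$ for $0\leq\tau\leq1$. The mean
square increment is therefore
\[
 2\big(I(0)-I(\tau)\big)\leq2\lambda^2\sum_{p,q}|j_{pq}|^2n_p
 \leq2\lambda^2N_0 ,
\]
where we used \eqref{eq:jpq}.
\end{proof}

\begin{proposition}[Freezing the interaction]\label{prop:freeze}
For every $k\geq0$,
\[
 Q_k\big[|e^{-U}-e^{-W(\bz)}|^2\big]\to0\qquad(\lambda\downarrow0).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:stab} with $Q=Q_k$, indices $(a,s)$, the measure
$\rho=\sigma\otimes\mathrm ds$ with $s\in[0,1]$, and
\[
 Y_{a,s}=X_{j_a}(w(s)),\qquad Y'_{a,s}=X_{j_a}(\bz).
\]
Then $V=U$ and $V'=W(\bz)$.

By parts (b) and (c) of Lemma~\ref{lem:CS} and the first statement of
Lemma~\ref{lem:time}, both $Q_k[\Phi(Y_{a,s})]$ and $Q_k[\Phi(Y'_{a,s})]$
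are at most $C_k\norm{\Phi(X_{j_a}(\Pi))}_{L^2}$. This is uniformly bounded
by \eqref{eq:Phi}.

The configuration $\bz$ is $w(0)$ with $k$ particles removed, so
\[
 |Y_{a,s}-Y'_{a,s}|\leq|Y_{a,s}-Y_{a,1/2}|+|Y_{a,1/2}-Y_{a,0}|+k\lambda .
\]
Each of the first two terms depends on only one half of the time interval.
Lemmas~\ref{lem:CS} and~\ref{lem:time} and the limit \eqref{eq:N0} give
\[
 Q_k\big[|Y_{a,s}-Y'_{a,s}|\big]
 \leq C_k\big((\lambda^2N_0)^{1/2}+\lambda\big)\to0 .
\]
Both hypotheses of Lemma~\ref{lem:stab} are thus satisfied.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classical objects were constructed in Sections~\ref{sec:classical}
and~\ref{sec:quantum}. Fix $k\geq0$ and write $A=\cG_k[e^{-D}]\in\gS^2$. By
\eqref{eq:KU}, \eqref{eq:KG}, Lemma~\ref{lem:CS}(a) and Lemma~\ref{lem:G},
\begin{align*}
 \Big\|\frac{Z_\lambda}{Z_0}\,k!\lambda^k\Gamma_\lambda^{(k)}-A\Big\|_{\gS^2}
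 &\leq Q_k\big[|e^{-U}-e^{-W(\bz)}|^2\big]^{1/2}
 +C_k\norm{e^{-W(\Pi)}-e^{-D}}_{L^2}\\
 &\quad+\norm{R_\lambda^{\otimes k}AR_\lambda^{\otimes k}-A}_{\gS^2}.
\end{align*}
The first two terms tend to zero by Propositions~\ref{prop:freeze}
and~\ref{prop:onetime}. The third tends to zero by dominated convergence of
the Fourier matrix entries.

For $k=0$ this says $Z_\lambda/Z_0\to z>0$, which is the convergence of the
relative free energy. For $k\geq1$, dividing by $Z_\lambda/Z_0$ gives
$k!\lambda^k\Gamma_\lambda^{(k)}\to z^{-1}A=\gamma_\mu^{(k)}$ in $\gS^2$.
\end{proof}

\appendix

\section{A lattice sum}\label{app:sum}

\begin{lemma}\label{lem:sum}
As $t\to\infty$, the ratio $t^{-3/2}\psi(t)$ tends to $0$ if $d=2$ and to
$4\pi^2/3$ if $d=3$.
\end{lemma}

\begin{proof}
On $[0,\infty)$, the function $\varphi$ is increasing and
$0\leq\varphi(x)\leq\min\{x,x^2\}\leq x^{5/4}$. For $d=2$ the claim follows
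from $\sum_ph_p^{-5/4}<\infty$.

For $d=3$, let $[y]$ be a nearest lattice point to $y\in\R^3$. Then
$|y|^2\leq2|[y]|^2+3/2\leq2h_{[y]}$. Hence the integrand in
\[
 t^{-3/2}\psi(t)=\int_{\R^3}\varphi\big(t/h_{[\sqrt t\,x]}\big)\dd x
\]
is bounded by the integrable function $\varphi(2|x|^{-2})$. By dominated
convergence and an integration by parts, the limit is
\[
 4\pi\int_0^\infty r^2\varphi(r^{-2})\dd r
 =\frac{8\pi}3\int_0^\infty\frac{\dd r}{1+r^2}=\frac{4\pi^2}3 .\qedhere
\]
\end{proof}

\begin{remark}[On the smallness condition]\label{rem:sharp}
Let $d=3$ and let the $J_\omega$ be constant functions, with $\theta>0$.
Then $D=\theta M_1^3$ and $\E e^{-tM_1}=e^{\psi(t)}$. For $t,y\geq0$ we have
$ty\leq\theta y^3+\frac23(3\theta)^{-1/2}t^{3/2}$, and so
\[
 \psi(t)\leq\log(1+z)+\tfrac23(3\theta)^{-1/2}t^{3/2}.
\]
By Lemma~\ref{lem:sum}, $z<\infty$ forces $\theta\leq1/(12\pi^4)$.
\end{remark}

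\end{document}
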